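\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Quasidiagonal traces without absorption theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabe, extending a theorem of Tikuisis, White and Winter, showed that faithful, amenable traces on separable, exact $C^\ast$-algebras in the UCT class are quasidiagonal. We give a short proof which uses no absorption theorem, no stable uniqueness theorem and no nuclear $KK$-theory. After one application of the UCT, it consists of an averaging argument in matrix algebras and a single $2\times 2$ rotation.
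\end{abstract}

\maketitle

\section{Introduction}

Quasidiagonality of traces, introduced by N.~Brown in \cite{Brown}, is a basic source of finite dimensional approximations in the classification of stably finite $C^\ast$-algebras. A trace is amenable if it is approximated by completely positive maps into matrices which are almost multiplicative in the $2$-norm. It is quasidiagonal if the same can be done in the operator norm. Tikuisis, White and Winter proved in \cite{TWW} that faithful traces on separable, nuclear $C^\ast$-algebras satisfying the universal coefficient theorem (UCT) of \cite{RS} are quasidiagonal. Gabe \cite{Gabe} extended this to faithful, amenable traces on separable, exact $C^\ast$-algebras in the UCT class. Both proofs rest on the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}.

The simplest earlier proof that we know of is due to Schafhauser \cite{Schafhauser}. He observed that an amenable trace gives an extension by a trace-kernel ideal, and that the UCT makes this extension split after a trivial extension is added to it. The extra summand is then removed by the Elliott--Kucerovsky absorption theorem \cite{EK}, in the non-unital form of \cite{GabeAbs}. To apply that theorem, one determines the real rank, the stable rank and the ordered $K$-theory of the ideal, transfers this information to a separable subalgebra, and deduces stability and the corona factorisation property. One also needs Skandalis's nuclear $KK$-theory \cite{Skandalis}, since only weakly nuclear summands are absorbed.

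We prove Gabe's theorem in full (Theorem \ref{t:main}) by keeping Schafhauser's observation and dispensing with everything that follows it. The point is that the extra summand does not have to be absorbed. It only matters on a subspace whose dimension is negligible compared to the size of the matrices approximating the trace. \emph{Every} contractive completely positive map of negligible dimension is, up to a fixed multiplicity, nearly a compression of these approximations (Proposition \ref{p:compression}). One rotation then gives an almost multiplicative map with the right trace. The rotation need not come from the ideal of the extension, so that ideal needs no regularity properties, and we never compute its $K$-theory.

Besides the UCT and the description of $KK^1$ by extensions, we use only textbook facts: nuclear embeddability of exact $C^\ast$-algebras, Arveson's extension theorem, the Choi--Kraus form of completely positive maps between matrix algebras, and quasicentral approximate units. In Section \ref{s:qd} we also deduce the second theorem of \cite{Gabe}, on traces which need not be faithful.

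\subsection*{Sources of the ideas}
The use of the trace-kernel extension, and of an adjoined unit to avoid unital extension theory, is taken from \cite{Schafhauser}. Rotating along a quasicentral approximate unit is a device from the work of Arveson \cite{Arveson} and Voiculescu \cite{Voiculescu}. Proposition \ref{p:compression} is a matricial relative of the principle that full maps dominate nuclear maps, which underlies \cite{DE} and \cite{Lin}. It uses exactness in the same way as \cite[Lemma 3.3]{Dadarlat}, on which \cite{Gabe} also relies. Lemma \ref{l:dixmier} is a special case of Dixmier's averaging theorem \cite{Dixmier}.

\section{Compressions of completely positive maps}

\subsection{Models for traces}
A trace always means a tracial state, and c.p.\ is short for completely positive. We write $\Q$ for the universal UHF algebra and $\K$ for the compact operators on $\ell^2$, with matrix units $e_{ij}$. The unique trace on $M_k$ or on $M_k\otimes\Q$ is denoted $\tr$, and $\|y\|_2=\tr(y^\ast y)^{1/2}$.

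A trace $\tau$ on a separable $C^\ast$-algebra $A$ is \emph{amenable} if there are contractive c.p.~maps $\phi_n\colon A\to M_{k(n)}$ such that
\begin{equation}\label{eq:amenable}
\tr(\phi_n(a))\to\tau(a),\qquad \|\phi_n(ab)-\phi_n(a)\phi_n(b)\|_2\to 0,\qquad a,b\in A.
\end{equation}
It is \emph{quasidiagonal} if this can be achieved with the operator norm in place of $\|\cdot\|_2$. To prove quasidiagonality it is enough to treat one finite subset of $A$ and one tolerance at a time. We may also use maps into $M_k\otimes\Q$, since the trace preserving conditional expectations of $\Q$ onto an increasing sequence of matrix subalgebras with dense union converge pointwise to the identity.

\begin{definition}
Let $\tau$ be a trace on a unital $C^\ast$-algebra $A$. A \emph{model} for $\tau$ is a sequence of unital c.p.~maps $\phi_n\colon A\to M_{k(n)}$ satisfying \eqref{eq:amenable}.
\end{definition}

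Given a model, we put
\[
D=\prod_n M_{k(n)},\qquad J=\{(y_n)\in D: \|y_n\|_2\to 0\},\qquad \phi=(\phi_n)\colon A\to D.
\]
Then $J$ is a closed, two-sided ideal in $D$, and $\phi$ is multiplicative modulo $J$.

\begin{remark}\label{r:cut}
For a finite set $Y\subset J$ and $\epsilon>0$ there is a projection $g\in J$ with $\|gyg-y\|\le 2\epsilon$ for all $y\in Y$. Indeed, take the spectral projection of $\sum_{y\in Y}(y^\ast y+yy^\ast)$ for the interval $[\epsilon^2,\infty)$.

For any projection $g\in J$ we have $\tr(g_n)\to0$. So after finitely many $n$ are discarded, the maps $(1-g_n)\phi_n(-)(1-g_n)$, viewed as maps into the matrix algebras $(1-g_n)M_{k(n)}(1-g_n)$, form another model for $\tau$.
\end{remark}

\subsection{Maps of small dimension}
We need two elementary lemmas. In the first one, what matters is that $L$ does not depend on $n$.

\begin{lemma}\label{l:dixmier}
For a finite set $Y\subset D$ and $\epsilon>0$ there are unitaries $u_1,\dots,u_L\in D$ such that
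\[
\Big\|\frac1L\sum_{l=1}^L (u_l^\ast y u_l)_n-\tr(y_n)1\Big\|<\epsilon,\qquad y\in Y,\ n\in\mathbb N.
\]
\end{lemma}

\begin{proof}
We may assume that the elements of $Y$ are self-adjoint. Fix $y\in Y$, and let $\lambda_1\le\dots\le\lambda_{k(n)}$ be the eigenvalues of $y_n$. Let $u\in D$ be a unitary which in each coordinate reverses a corresponding orthonormal eigenbasis. Then $\frac12(y+u^\ast yu)_n$ has eigenvalues $\frac12(\lambda_i+\lambda_{k(n)+1-i})$, so the diameter of its spectrum is at most half that of $y_n$. Averaging preserves traces, and does not increase the spectral diameter of any self-adjoint matrix. So it suffices to repeat this step enough times for each element of $Y$ in turn.
\end{proof}

\begin{lemma}\label{l:density}
Let $\tau$ be a faithful trace on a unital $C^\ast$-algebra $A$. Every c.p.~map $\alpha\colon A\to M_m$ is a point-norm limit of maps of the form
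\[
\alpha_x(a)=(\tau\otimes\id)\big(x^\ast(a\otimes1_m)x\big),\qquad x\in A\otimes M_m.
\]
\end{lemma}

\begin{proof}
The formula $\hat\alpha(a\otimes e_{ij})=\alpha(a)_{ij}$ defines a positive functional on $A\otimes M_m$. Let $T=\tau\otimes\mathrm{Tr}$, where $\mathrm{Tr}$ is the unnormalised trace. We claim that $\hat\alpha$ is in the weak$^\ast$ closure of the convex cone $\{T(z\,\cdot):z\geq0\}$. If not, the Hahn--Banach theorem gives a self-adjoint $y$ with $\hat\alpha(y)<0$ and $T(zy)\geq0$ for all $z\ge0$. Taking $z=y_-$ gives $y_-=0$, as $T$ is faithful. This contradicts $\hat\alpha(y)<0$.

Finally, if $z=bb^\ast$ and $x_{lj}=b_{jl}$, then
\[
T(z(a\otimes e_{ij}))=\sum_l\tau(b_{jl}b_{il}^\ast a)=\sum_l\tau(x_{li}^\ast a x_{lj})=\alpha_x(a)_{ij}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:compression}
Let $A$ be a unital, exact $C^\ast$-algebra, and let $\phi_n\colon A\to M_{k(n)}$ be a model for a faithful trace $\tau$. Let $\theta_n\colon A\to M_{d(n)}$ be contractive c.p.~maps with $d(n)/k(n)\to0$. For every finite set $F\subset A$ and $\epsilon>0$ there is $N\in\mathbb N$ with the following property. For all large $n$ there is a contraction $w\colon\C^{d(n)}\otimes\C^N\to\C^{k(n)}\otimes\C^N$ such that
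\[
\|w^\ast(\phi_n(a)\otimes1_N)w-\theta_n(a)\otimes1_N\|<\epsilon,\qquad a\in F.
\]
\end{proposition}

\begin{proof}
We may assume that $F$ consists of contractions and contains $1$. Put $\delta=\epsilon/7$. As $A$ is exact, there is a nuclear inclusion $A\subseteq B(H)$ \cite[Theorem 3.9.1]{BO}. So there are contractive c.p.~maps $\alpha\colon A\to M_m$ and $\beta\colon M_m\to B(H)$ with $\|\beta(\alpha(a))-a\|<\delta$ for $a\in F$.

We first obtain $k(n)$ copies of $\alpha$ by compression. By Lemma \ref{l:density}, pick $x$ with $\|\alpha_x(a)-\alpha(a)\|<\delta$ for $a\in F$. Put $X=(\phi\otimes\id)(x)$ and
\[
Y(a)=X^\ast(\phi(a)\otimes1_m)X\in D\otimes M_m.
\]
By \eqref{eq:amenable}, $(\tr\otimes\id)(Y(a)_n)\to\alpha_x(a)$. Apply Lemma \ref{l:dixmier}, with tolerance $\delta/m^2$, to the matrix entries of the elements $Y(a)$, $a\in F$. This gives unitaries $u_1,\dots,u_L\in D$. Put $N=mL$, and let
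\[
z_n\colon\C^{k(n)}\otimes\C^m\to(\C^{k(n)}\otimes\C^m)^{\oplus L}=\C^{k(n)}\otimes\C^N
\]
be the column with entries $L^{-1/2}(X(u_l\otimes1_m))_n$. For all large $n$ we get
\begin{equation}\label{eq:copies}
\|z_n^\ast(\phi_n(a)\otimes1_N)z_n-1_{k(n)}\otimes\alpha(a)\|<3\delta,\qquad a\in F.
\end{equation}
Taking $a=1$ shows that $\|z_n\|^2\le1+3\delta$. After dividing by $(1+3\delta)^{1/2}$, we may assume that $z_n$ is a contraction and that \eqref{eq:copies} holds with $6\delta$ in place of $3\delta$.

By Arveson's extension theorem, $\theta_n$ extends to a contractive c.p.~map $\bar\theta_n\colon B(H)\to M_{d(n)}$. By Choi's theorem \cite{Choi}, a c.p.~map $M_m\to M_d$ is a sum of $md$ maps of the form $y\mapsto b_i^\ast yb_i$. For large $n$ we have $m\,d(n)N\le k(n)$, so there is an operator $b\colon\C^{d(n)}\otimes\C^N\to\C^{k(n)}\otimes\C^m$ with
\[
\bar\theta_n(\beta(y))\otimes1_N=b^\ast(1_{k(n)}\otimes y)b,\qquad y\in M_m.
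\]
Taking $y=1$ shows that $b$ is a contraction. Now $w=z_nb$ gives the required estimate, with error less than $6\delta+\delta=\epsilon$.
\end{proof}

\section{Faithful traces on exact $C^\ast$-algebras}

Let $A^\dagger$ be obtained from $A$ by adjoining a new unit, also when $A$ is unital. We write $\M(B)$ for the multiplier algebra of $B$.

We use the UCT in the following standard form; see \cite[Sections 15, 17.6 and 23.1]{Blackadar}. Let $A$ and $B$ be separable, with $B$ stable. A contractive c.p.~map $\Phi\colon A\to\M(B)$ which is multiplicative modulo $B$ defines a semisplit extension of $A$ by $B$, and thus a class in $\mathrm{Ext}^{-1}(A,B)\cong KK^1(A,B)$. This class is zero exactly when there is a $\ast$-homomorphism $\sigma_0\colon A\to\M(B)$ such that $\Phi\oplus\sigma_0$ agrees modulo $M_2(B)$ with a $\ast$-homomorphism $A\to M_2(\M(B))$. If $A$ is in the UCT class, there is an exact sequence
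\[
0\to\mathrm{Ext}^1_{\mathbb Z}(K_\ast(A),K_\ast(B))\to KK^1(A,B)\to\mathrm{Hom}(K_\ast(A),K_{\ast+1}(B))\to0,
\]
in which the class of an extension is sent to its boundary maps. So if $K_\ast(B)$ is divisible, every semisplit extension with vanishing boundary maps has class zero.

Given a model $(\phi_n)$ for a trace on $A^\dagger$, with $D$, $J$ and $\phi$ as before, we put
\[
\Phi(a)=\phi(a)\otimes1\otimes e_{11}\in D\otimes\Q\otimes\K,\qquad p=\Phi(1),\qquad q=1-p.
\]

\begin{lemma}\label{l:split}
Let $A$ be a separable $C^\ast$-algebra in the UCT class, and let $(\phi_n)$ be a model for a trace on $A^\dagger$. There is a separable $C^\ast$-algebra $I$ with $\bigoplus_nM_{k(n)}\subseteq I\subseteq J$ such that the following holds for $B=I\otimes\Q\otimes\K$. Each $\Phi(a)$ is a multiplier of $B$, and there are unital $\ast$-homomorphisms $\rho\colon A^\dagger\to\M(B)$ and $\sigma\colon A^\dagger\to q\M(B)q$ with
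\[
\rho(a)-\Phi(a)-\sigma(a)\in B,\qquad a\in A^\dagger.
\]
\end{lemma}

\begin{proof}
Choose countably many projections and unitaries in matrix algebras over $A^\dagger$ whose classes generate $K_\ast(A^\dagger)$. Let $y\in M_j(D)$ be the image of one of them under $\phi\otimes\id$. In the case of a projection, $y$ agrees modulo $M_j(J)$ with its spectral projection for $[\frac12,\infty)$. In the case of a unitary, write $y=\tilde y|y|$ with $\tilde y$ unitary, which can be done in each coordinate. Then $y$ agrees with $\tilde y$ modulo $M_j(J)$.

Let $E\subseteq D$ be the separable $C^\ast$-algebra generated by $\phi(A^\dagger)$, by $\bigoplus_nM_{k(n)}$, and by the entries of all the projections and unitaries just constructed. Put $I=E\cap J$. Then $\phi$ takes values in $E\subseteq\M(I)$ and is multiplicative modulo $I$. It therefore defines an extension
\[
0\to I\to\{(a,y)\in A^\dagger\oplus E: y-\phi(a)\in I\}\to A^\dagger\to0.
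\]
The chosen generators of $K_\ast(A^\dagger)$ lift to the middle algebra, so both boundary maps vanish. By naturality, the same is true for the extension of $A$ by $B$ defined by $\Phi|_A$.

Since $K_\ast(B)\cong K_\ast(I)\otimes\mathbb Q$ is divisible, the UCT gives $\ast$-homomorphisms $\sigma_0$ and $\rho$ on $A$ such that $\rho$ agrees with $\Phi\oplus\sigma_0$ modulo $M_2(B)$. Identify $M_2(\K)$ with $\K$ in such a way that $e_{11}\oplus0$ becomes $e_{11}$. Then $\sigma=0\oplus\sigma_0$ takes values in $q\M(B)q$. Extend $\rho$ and $\sigma$ to $A^\dagger$ by $\rho(1)=1$ and $\sigma(1)=q$.
\end{proof}

The next lemma says that if $\sigma$ almost embeds in $\rho$, then $\rho$ is almost multiplicative on the complement.

\begin{lemma}\label{l:rotation}
Let $A$ and $C$ be unital $C^\ast$-algebras, and let $p,q\in C$ be projections with $p+q=1$. Let $\rho\colon A\to C$ and $\sigma\colon A\to qCq$ be unital $\ast$-homomorphisms. For a contraction $v\in pCq$, put
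\[
f=(q-v^\ast v)^{1/2},\qquad S=(p-vv^\ast)^{1/2}-v^\ast.
\]
Then $\psi=S^\ast\rho(-)S\colon A\to pCp$ is unital and c.p. If $F\subset A$ is a set of unitaries with
\[
\|(v+f)^\ast\rho(u)(v+f)-\sigma(u)\|\le\eta,\qquad u\in F,
\]
then $\|\psi(uu')-\psi(u)\psi(u')\|\le2\eta$ for all $u,u'\in F$.
\end{lemma}

\begin{proof}
With respect to $1=p+q$, the element
\[
R=\begin{pmatrix}(p-vv^\ast)^{1/2}&v\\-v^\ast&(q-v^\ast v)^{1/2}\end{pmatrix}
\]
is a unitary with $Rp=S$ and $Rq=v+f$. In particular $S^\ast S=p$. For $u\in F$, let $W_u$ be the unitary $R^\ast\rho(u)R$. Its corner $qW_uq$ is within $\eta$ of the unitary $\sigma(u)$ in $qCq$. Hence
\[
\|pW_uq\|^2=\|q-(qW_uq)^\ast(qW_uq)\|\le2\eta,
\]
and in the same way $\|qW_up\|^2\le2\eta$. It remains to note that $\psi(uu')-\psi(u)\psi(u')=pW_uqW_{u'}p$.
\end{proof}

\begin{proposition}\label{p:unitised}
Let $A$ be a separable, exact $C^\ast$-algebra in the UCT class. If a faithful trace $\tau$ on $A^\dagger$ has a model $(\phi_n)$, then $\tau$ is quasidiagonal.
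\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and a finite set $F\subset A^\dagger$ of unitaries with $1\in F$. For all large $n$ we will construct a unital c.p.~map $\psi_n\colon A^\dagger\to M_{k(n)}\otimes\Q$, such that
\begin{equation}\label{eq:goal}
\|\psi_n(uu')-\psi_n(u)\psi_n(u')\|\le16\delta,\qquad\tr(\psi_n(u))\to\tau(u),\qquad u,u'\in F.
\end{equation}
This suffices, since the unitaries span $A^\dagger$.

Take $B$, $\rho$ and $\sigma$ from Lemma \ref{l:split}, and put $c(a)=\rho(a)-\Phi(a)-\sigma(a)\in B$. Note that $\|c(u)\|\le2$ for $u\in F$. The $n$th coordinate map from $B$ to $B_n=M_{k(n)}\otimes\Q\otimes\K$ is surjective. It therefore extends to a unital $\ast$-homomorphism $\M(B)\to\M(B_n)$, which we denote by $y\mapsto y_n$. We have $p_n\M(B_n)p_n=M_{k(n)}\otimes\Q$.

\emph{Step 1: cutting down $\sigma$.} The ideal $qBq$ has an approximate unit which is quasicentral in $q\M(B)q$ \cite[Theorem 1]{Arveson}. So there is a positive contraction $h\in qBq$ such that $f_0=(q-h^2)^{1/2}$ satisfies
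\begin{equation}\label{eq:h}
\|h\sigma(u)h+f_0\sigma(u)f_0-\sigma(u)\|<\delta,\qquad\|c(u)f_0\|<\delta,\qquad u\in F.
\end{equation}
Given a projection $g\in J$, a unital subalgebra $M_r\subset\Q$ with trace preserving expectation $\mathbb E\colon\Q\to M_r$, and $s\in\mathbb N$, put
\[
G=g\otimes1\otimes(e_{11}+\dots+e_{ss}),\qquad\Gamma(y)=G\,(\id\otimes\mathbb E\otimes\id)(y)\,G
\]
for $y\in J\otimes\Q\otimes\K$. Approximating by sums of elementary tensors and using Remark \ref{r:cut}, we may choose $g$, $M_r$ and $s$ so that
\begin{equation}\label{eq:Gamma}
\|\Gamma(y)-y\|<\delta^2/2,\qquad y\in\{c(u),\,h\sigma(u)h:u\in F\}.
\end{equation}
The maps $\theta_n(a)=\Gamma(h\sigma(a)h)_n$ are contractive and c.p. They take values in
\[
g_nM_{k(n)}g_n\otimes M_r\otimes M_s\cong M_{d(n)},\qquad\text{where}\quad d(n)/k(n)=rs\,\tr(g_n)\to0.
\]

\emph{Step 2: compressing.} The algebra $A^\dagger$ is exact. Apply Proposition \ref{p:compression} to the maps $\theta_n$ and the model $(1-g_n)\phi_n(-)(1-g_n)$ from Remark \ref{r:cut}, with tolerance $\delta^2/2$. We obtain $N$ and, for each large $n$, a contraction $w$. (If $g_n=0$, take $w=0$.) Choose a unital copy of $M_N$ in $\Q$ which commutes with $M_r$, and let
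\[
M_{k(n)}\otimes M_r\otimes M_N\otimes M_s\subset B_n
\]
act on $\C^{k(n)}\otimes\C^r\otimes\C^N\otimes\C^s$. Identify the domain of $w$ with the range of $G_n$, and its codomain with $(1-g_n)\C^{k(n)}\otimes\xi\otimes\C^N\otimes\xi'$, where $\xi$ and $\xi'$ are the first basis vectors. In this way $w$ becomes an element of $B_n$ with
\[
w=p_nw=(1-G_n)w,\qquad\|w^\ast\Phi(u)_nw-\theta_n(u)\|<\delta^2/2,\quad u\in F.
\]
Its range projection $p'\le p_n$ satisfies
\begin{equation}\label{eq:small}
\tr(p')\le\frac{d(n)N}{k(n)rN}=s\,\tr(g_n).
\end{equation}

From now on we work in $\M(B_n)$, and omit the subscript $n$ on the images of elements of $\M(B)$. Put $v=wq$. Since $h=qh$ and $\Gamma(c(u))v=0$, we get from \eqref{eq:Gamma} that
\begin{equation}\label{eq:v}
\|v^\ast\Phi(u)v-h\sigma(u)h\|<\delta^2,\qquad\|c(u)v\|<\delta,\qquad u\in F.
\end{equation}

\emph{Step 3: rotating.} Let $f$, $S$ and $\psi_n=S^\ast\rho(-)S$ be as in Lemma \ref{l:rotation}. Taking $u=1$ in \eqref{eq:v} gives $\|f^2-f_0^2\|<\delta^2$. Hence $\|f-f_0\|\le\delta$, by operator monotonicity of the square root. As $v=pv$ and $f=qf$, we have
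\[
(v+f)^\ast\rho(u)(v+f)=v^\ast\Phi(u)v+f\sigma(u)f+(v+f)^\ast c(u)(v+f).
\]
Let $u\in F$. By \eqref{eq:h} and \eqref{eq:v}, the sum of the first two terms is within $\delta^2+2\delta+\delta\le4\delta$ of $\sigma(u)$. The last term has norm at most
\[
\|c(u)v\|+\|c(u)f_0\|+2\|f-f_0\|\le4\delta.
\]
So Lemma \ref{l:rotation} applies with $\eta=8\delta$, and gives the first half of \eqref{eq:goal}.

For the second half, note that $v^\ast(p-p')=0$, so $S(p-p')=p-p'$. The contractions $\psi_n(u)$ and $p\rho(u)p$ thus have the same compression to $p-p'$. By \eqref{eq:small}, their traces differ by at most $2s\,\tr(g_n)$, which tends to $0$. Finally,
\[
\tr(p\rho(u)p)=\tr(\phi_n(u))+\tr(pc(u)p).
\]
The first term tends to $\tau(u)$. The second tends to $0$, because $pc(u)p$ is the $n$th coordinate of a fixed element of $J\otimes\Q$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be a separable, exact $C^\ast$-algebra in the UCT class, and let $\tau$ be a faithful, amenable trace on $A$. Then $\tau$ is quasidiagonal.

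In particular, if such an algebra $A$ is unital and simple, then it has an amenable trace precisely when it is a quasidiagonal $C^\ast$-algebra.
\end{theorem}

\begin{proof}
Let $\phi_n\colon A\to M_{k(n)}$ be contractive c.p.~maps satisfying \eqref{eq:amenable}, and fix $l\in\mathbb N$. The unital extensions to $A^\dagger$ of the maps
\[
(\phi_n\otimes1_l)\oplus0_{k(n)}\colon A\to M_{(l+1)k(n)}
\]
are c.p.\ (see \cite[Section 2.2]{BO}). They form a model for the trace
\[
\tau_l=\tfrac{l}{l+1}\tau^\dagger+\tfrac1{l+1}\chi,
\]
where $\tau^\dagger(a+\lambda1)=\tau(a)+\lambda$ and $\chi(a+\lambda1)=\lambda$. A positive element annihilated by $\tau_l$ lies in $\ker\chi=A$ and is annihilated by $\tau$, so it is zero. Thus $\tau_l$ is faithful, and it is quasidiagonal by Proposition \ref{p:unitised}. Restrict the approximating maps to $A$. Since $|\tau_l(a)-\tau(a)|\le\|a\|/(l+1)$ for $a\in A$ and $l$ is arbitrary, $\tau$ is quasidiagonal.

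Recall that $A$ is quasidiagonal if it has a sequence of contractive c.p.~maps into matrix algebras which is asymptotically multiplicative and asymptotically isometric. Suppose that $(\psi_n)$ witnesses quasidiagonality of a faithful trace. Along any free ultrafilter, it induces a trace preserving $\ast$-homomorphism into the norm ultraproduct of the matrix algebras. This map is injective, hence isometric. So $\|\psi_n(a)\|\to\|a\|$ for all $a\in A$, and $A$ is quasidiagonal. As traces on simple $C^\ast$-algebras are faithful, this gives one implication of the last statement. Conversely, if $A$ is unital and quasidiagonal, the maps $\psi_n$ witnessing this can be chosen unital \cite[Lemma 7.1.4]{BO}. Any weak$^\ast$ cluster point of $(\tr\circ\psi_n)$ is then an amenable trace.
\end{proof}

\section{Other traces on quasidiagonal $C^\ast$-algebras}\label{s:qd}

For completeness we deduce the second theorem of \cite{Gabe}. The passage to a residually finite dimensional extension is taken from there. A convexity argument replaces the use of Popa algebras.

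\begin{theorem}
If $A$ is a separable, exact, quasidiagonal $C^\ast$-algebra in the UCT class, then its amenable traces and its quasidiagonal traces coincide.
\end{theorem}

\begin{proof}
Quasidiagonal traces are clearly amenable, so let $\tau$ be an amenable trace. Let $\gamma=(\gamma_n)\colon A\to\prod_nM_{m(n)}$ witness quasidiagonality of $A$, and put $E=\gamma(A)+\bigoplus_nM_{m(n)}$. This is a semisplit extension of $A$ by $\bigoplus_nM_{m(n)}$, so $E$ is separable, exact and in the UCT class. Let $\pi\colon E\to A$ be the quotient map.

The trace $\mu(y)=\sum_{n\ge1}2^{-n}\tr(y_n)$ on $E$ is faithful. By taking direct sums of approximating maps with suitable multiplicities, we see that $(1-t)\,\tau\circ\pi+t\mu$ is amenable for $0<t<1$. It is therefore quasidiagonal by Theorem \ref{t:main}. Letting $t\to0$ shows that $\tau\circ\pi$ is quasidiagonal.

Let $\gamma^{(j)}\colon A\to E$ be $\gamma$ with its first $j$ coordinates replaced by $0$. These maps are contractive, c.p.\ and asymptotically multiplicative, and $\pi\circ\gamma^{(j)}=\id_A$. Given a finite subset of $A$ and a tolerance, first choose $j$ large. Then compose $\gamma^{(j)}$ with a sufficiently good quasidiagonal approximation of $\tau\circ\pi$.
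\end{proof}

\section{Exactness and the UCT}

In the proof of Proposition \ref{p:unitised}, exactness and faithfulness enter only through Proposition \ref{p:compression}. The UCT enters only through Lemma \ref{l:split}, where it shows that one class in $KK^1(A,I\otimes\Q)$ vanishes.

Exactness and the UCT cannot both be dropped. Ozawa \cite{Ozawa} recently showed that the hyperfinite $\mathrm{II}_1$ factor has a separable $C^\ast$-subalgebra which is not quasidiagonal. The trace on this subalgebra is faithful and amenable, so by the argument at the end of the proof of Theorem \ref{t:main} it is not quasidiagonal.

In the other direction, a recent preprint of Lin \cite{Lin26} announces that all traces on separable, unital, simple, nuclear $C^\ast$-algebras are quasidiagonal, with no UCT assumption. It proceeds through a structure theory for $\mathcal Z$-stable algebras, and its statement does not include the non-simple or non-nuclear cases of Theorem \ref{t:main}. We have not used it, and we do not know whether the class above vanishes for a suitable $I$ whenever $A$ is exact.

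\end{document}
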